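\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem*{theorem}{Theorem}
\setlist[enumerate]{label=\textup{(\roman*)}, noitemsep, topsep=1.5mm, leftmargin=*, widest=iii}

\let\leq\leqslant
\let\geq\geqslant
\def\size#1{\lvert #1\rvert}

\title{A short proof that triangle-free segment graphs need not have large independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short self-contained proof is given of Walczak's theorem that the largest independent set of a triangle-free intersection graph of segments in the plane can contain an arbitrarily small fraction of the vertices.
\end{abstract}

\maketitle

\section{Introduction}

Burling \cite{Bur65} found a sequence of triangle-free graphs with unbounded chromatic number, and Pawlik et al.\ \cite{PKK+14} represented these graphs by segments in the plane.
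Walczak \cite{Wal15} then showed that triangle-free segment intersection graphs need not have independent sets of linear size, refuting a conjecture of Fox and Pach \cite{FoP12}.
His proof takes from \cite{PKK+14} the graphs, their geometric representation, and a system of vertex sets called probes.
It defines weights on the vertices, shows by induction and a case analysis that the weight of an independent set never exceeds the number of probes it meets, and finally turns the weights into multiplicities.

This note gives a simpler proof of Walczak's result, with the same bounds.

\begin{theorem}
For every $k\geq 1$, there is a triangle-free intersection graph of $n=(k+3)\cdot 2^{2^{k-1}-2}$ segments in the plane whose largest independent set has $\frac{2}{k+3}\,n$ vertices.
In particular, the ratio of the independence number to the number of vertices can be made arbitrarily small.
\end{theorem}

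The proof works with families of segments and vertical rays and maintains one invariant: \emph{the rays form a maximum independent set}.
It needs no weights and no counting of probes.
It includes the geometry and uses no outside result.

The graphs themselves are not new.
They are the blow-ups of Burling graphs from \cite[Section~3]{Wal15}, where their independence number is bounded as a corollary of the probe count.
The rays play the part of the probes, and the idea of placing a small copy of a drawing at the start of every probe is due to Pawlik et al.\ \cite{PKK+14}.
Probes are also treated as vertices by Abrishami et al.\ \cite{ABD+26}.
What is new here is that the bound on the independence number serves as its own induction hypothesis.
An independent set is simply projected to the preceding family, much as one does for a lexicographic product of graphs.

\section{Construction}

A \emph{ray} is a closed vertical half-line going upwards from its endpoint.
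A \emph{configuration} is a finite family of segments and rays in which no endpoint of a member lies on another member.
Thus two members either are at positive distance or cross at a single point interior to both; in particular, the rays are pairwise disjoint.
Both situations persist when the endpoints are moved slightly, and the words ``slightly'', ``close'' and ``tiny'' below refer to this stability.
We identify a configuration $F$ with its intersection graph and write $\alpha(F)$ for its independence number.

Let $p_k=2^{2^{k-1}-1}$, so that $p_1=1$ and $p_{k+1}=2p_k^2$.
We construct triangle-free configurations $F_k$ such that
\begin{enumerate}
\item\label{item:size} $F_k$ consists of $p_k$ rays and $\frac{k+1}{2}p_k$ segments,
\item\label{item:alpha} $\alpha(F_k)=p_k$.
\end{enumerate}
This proves the theorem: cutting off the rays above all the segments leaves $\frac{k+3}{2}p_k$ segments with the same intersection graph.

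Let $F_1$ consist of a ray and a segment crossing it.
Suppose $F=F_k$ has been built, with $p$ rays and $s$ segments.
We obtain $F_{k+1}$ in two steps, shown in Figure~\ref{fig:step}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,thick,>=stealth]
\begin{scope}
\draw (-0.7,1.2)--(0.9,1.2);
\draw[->] (0,0)--(0,3) node[left] {$r$};
\node at (0.1,-0.4) {$F_1$};
\end{scope}
\begin{scope}[xshift=3.5cm]
\draw (-0.7,1.2)--(0.9,1.2);
\draw[->] (0,0)--(0,3) node[left] {$r$};
\draw (0.2,0)--(0.7,2.4);
\node at (0.55,0.4) {$r'$};
\draw[->] (0.6,1.55)--(0.6,3) node[right] {$r''$};
\node at (0.1,-0.4) {$C$};
\end{scope}
\begin{scope}[xshift=7cm]
\draw (-0.7,1.2)--(0.9,1.2);
\draw (-0.28,0.48)--(0.36,0.48);
\draw[->] (0,0)--(0,3);
\draw (0.08,0)--(0.28,0.96);
\draw[->] (0.24,0.62)--(0.24,3);
\node at (0.1,-0.4) {$F_2$};
\end{scope}
\end{tikzpicture}
\caption{From $F_1$ to $F_2$, which is a $5$-cycle.}
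\label{fig:step}
\end{figure}

\emph{Step 1.}
For every ray $r$ of $F$, add a segment $r'$ and a ray $r''$ as follows.
Take an initial part of $r$ that reaches above all segments of $F$.
Shift it slightly to the right and tilt it slightly, obtaining a segment $r'$ that misses $r$ and crosses the same members of $F$ as $r$ does.
Let $r''$ be a ray that starts above all segments of $F$ and crosses $r'$ near its top.
The pairs $\{r',r''\}$ lie in disjoint narrow vertical strips, so $r''$ meets nothing but $r'$.

The resulting configuration $C$ has $2p$ rays and $s+p$ segments.
It is triangle-free, since adding non-adjacent twins and vertices of degree one creates no triangle.
Moreover,
\begin{enumerate}[start=3]
\item\label{item:all} an independent set of $C$ has size at most $2p$, because $C$ is the union of $F$ and the $p$ crossing pairs $\{r',r''\}$,
\item\label{item:segments} an independent set of $C$ containing no ray has size at most $p$, because replacing every $r'$ by $r$ turns it into an independent set of $F$.
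\end{enumerate}

\emph{Step 2.}
Form $F_{k+1}$ by replacing every member $x$ of $F$ with a \emph{block} $B_x$.
If $x$ is a segment, then $B_x$ consists of $p$ pairwise disjoint translates of $x$ close to $x$.
If $x$ is a ray, then $B_x$ is a copy of $C$, scaled down and translated so that all its endpoints lie in a tiny disc around the endpoint of $x$.
In either case, call the translates of $x$ in $B_x$ \emph{long}.
They are pairwise disjoint and close to $x$.
The members that are not long stay inside the tiny discs, and each disc is away from all the other blocks.
Hence $F_{k+1}$ is a configuration, and
\begin{enumerate}[start=5]
\item\label{item:blocks} for $x\neq y$, a member of $B_x$ meets a member of $B_y$ if and only if both are long and $x$ meets $y$.
\end{enumerate}

No block contains a triangle.
If a triangle were not contained in one block, then by \ref{item:blocks} its three members would be long, so they would lie in three different blocks and give a triangle in $F$.
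Thus $F_{k+1}$ is triangle-free.
It has $2p^2$ rays and $sp+p(s+p)=\bigl(\frac{s}{p}+\frac12\bigr)\cdot 2p^2$ segments, which gives \ref{item:size}.

For \ref{item:alpha}, let $I$ be an independent set of $F_{k+1}$, and let $J$ be the set of those $x\in F$ for which $I$ contains a long member of $B_x$.
By \ref{item:blocks}, $J$ is independent in $F$, so $\size{J}\leq p$.
If $x\notin J$, then $B_x$ contributes nothing to $I$ when $x$ is a segment, and at most $p$ members when $x$ is a ray, by \ref{item:segments}.
If $x\in J$, then these bounds rise by $p$, to $p$ and $2p$ respectively, the latter by \ref{item:all}.
Since $F$ has $p$ rays,
\begin{equation*}
\size{I}\leq p\cdot p+p\size{J}\leq 2p^2.
\end{equation*}
The rays of $F_{k+1}$ attain this bound, and the proof is complete.

\section{Size of the construction}

The graph in the theorem has $n_k=\frac{k+3}{2}p_k$ vertices.
Since $\log\log n_k=\Theta(k)$, its independence number is $\Theta(n_k/\log\log n_k)$.
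The upper bound extends to every number of segments $n\geq 4$.
Choose $k$ with $n_k\leq n<n_{k+1}$, draw $\lceil n/n_k\rceil$ disjoint copies of the $k$th family, and keep any $n$ of the segments.
As $n_{k+1}\leq 2^{2^{k+1}}$, the independence number is at most
\begin{equation*}
\frac{2n}{n_k}\cdot p_k=\frac{4n}{k+3}<\frac{4n}{\log_2\log_2 n}.
\end{equation*}
In the opposite direction, the work of McGuinness \cite{McG00} guarantees $\Omega(n/\log n)$ pairwise disjoint members in any triangle-free family of $n$ segments.

\section{Other shapes}

Walczak \cite{Wal15} observed that the same graphs can be drawn with L-shapes, circles or square boundaries, and he left open whether the theorem has an analogue for axis-parallel boxes in $\mathbb{R}^3$.
Step~2 relies on disjoint close copies of an object, so it does not apply to boxes.
That question was recently settled by Tomon \cite{Tom26}, whose different construction gives triangle-free families of $n$ boxes with independence number $O(n\log\log n/\log n)$.

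\end{document}
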